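# Uniqueness of anchored Cheeger–Gromov limits: Dini convergence and incomplete spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burgos, Flores and Sánchez proved that two anchored $C^2$ Cheeger–Gromov limits of a sequence of semi-Riemannian manifolds are isometric when one is geodesically complete for some causal type and the other is inextensible. We weaken both the convergence and the completeness hypotheses. Uniform convergence with a common Dini modulus of continuity is enough, and the Dini condition is optimal in every indefinite signature. Completeness can be replaced by inextensibility together with any one of three conditions: global hyperbolicity, a closedness property of the exponential map, or the absence of totally geodesic coisotropic submanifolds. In particular, an inextensible globally hyperbolic limit contains every other limit, even for $C^1$ metrics. A sequence of analytic Lorentzian tori with two non-isometric anchored limits shows that compactness cannot replace these conditions.

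## 1 Introduction

**The uniqueness problem for limits of indefinite metrics.** A sequence of pointed complete Riemannian manifolds has at most one complete Cheeger–Gromov limit, even if the metrics converge only in $C^0$. This fails for indefinite metrics, because the embeddings that realize the convergence can be composed with larger and larger boosts. Anderson [An] identified this obstacle, and the work of Mounoud [Mo] shows that it is already present for flat tori. Earlier, Geroch [Ge] had used frames to fix limits of one-parameter families of spacetimes, and had warned that the limit space may be non-Hausdorff.

Burgos, Flores and Sánchez [BFS] exclude the boosts by means of an *anchor*, a maximal negative definite subspace at the basepoint which is also required to converge. Their main theorem [BFS, Theorem 1.1] states that two anchored $C^2$ limits are isometric if one is geodesically complete for some causal type and the other is $C^2$-inextensible. They also give a Misner-type example in which both limits are inextensible and anchored uniqueness fails.

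Two restrictions remain. Curvature bounds typically produce $C^{1,\alpha}$ or Sobolev convergence, rather than $C^2$ convergence. Moreover, the Kruskal spacetime and the dust Friedmann models are incomplete for all three causal types. Uniqueness under $C^0$ convergence is obtained in [BFS, §6], but it requires the convergence of a global timelike vector field with complete Wick-rotated metric. The uniqueness theorems for Lorentzian Gromov–Hausdorff limits [MSu, MSä] concern different notions, based on the global time separation.

Here we address both restrictions while keeping only the anchor at the basepoint.

### 1.1 Overview

**Less regularity and no completeness.** We say that a sequence *Dini converges* if the pulled-back metrics converge locally uniformly and have, locally, a common modulus of continuity $\omega$ with
$$\int_0^1\frac{\omega(t)}{t}\,dt<\infty. \tag{1.1}$$
This includes $C^{0,\alpha}$ convergence for every $\alpha>0$ and $W^{1,q}$ convergence for $q$ larger than the dimension.

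An incomplete geodesic is *bypassed* if the curvature stays bounded along it, while nearby geodesics of the same causal type last at least as long in the limit and end in a fixed compact set (Definition 2.3).

**Theorem 1.1.** *Let $1\le r\le\infty$. Let a sequence of anchored semi-Riemannian manifolds Dini converge to both $(M,g,\mathcal B_p)$ and $(\tilde M,\tilde g,\mathcal B_{\tilde p})$, where $g$ and $\tilde g$ are of class $C^r$. Assume that $\tilde M$ is $C^r$-inextensible and that one of the following holds:*

* *(a) $\tilde M$ is a globally hyperbolic spacetime;*
* *(b) $r\ge2$ and, for some causal type, $\tilde M$ has no bypassed geodesic of that type;*
* *(c) $r\ge3$ and one of the two limits contains no totally geodesic coisotropic submanifold of positive codimension.*

*Then there is an isometry $F$ from $M$ onto an open subset of $\tilde M$ with $F(p)=\tilde p$ and $F_*\mathcal B_p=\mathcal B_{\tilde p}$. If $M$ is also $C^r$-inextensible, then $F(M)=\tilde M$.*

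Completeness for one causal type implies both (b) and inextensibility, so Theorem 1.1 contains [BFS, Theorem 1.1]. The same two properties hold if the curvature blows up along every incomplete geodesic of one type (Corollary 4.5). In Lorentzian signature, the submanifolds in (c) are the totally geodesic lightlike hypersurfaces. Case (a) can be summarized as follows.

> *An inextensible globally hyperbolic limit contains every other anchored limit of the same regularity, whatever its singularities may be.*

**The threshold of regularity.** In contrast with the Riemannian case, $C^0$ convergence is not enough. The exact borderline is (1.1).

**Theorem 1.2.** *Let $\omega$ be a modulus of continuity, and consider manifolds of dimension $n$ and index $\nu$, with $0<\nu<n$.*

* *(i) If (1.1) holds, any two anchored limits with modulus $\omega$ of the same sequence have neighborhoods of their basepoints related by an anchor-preserving isometry.*
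* *(ii) If (1.1) fails, some sequence of smooth anchored manifolds converges in $C^{0,\omega}$ to two smooth geodesically complete limits whose basepoints have no isometric neighborhoods. For $\nu=1$, both limits are globally hyperbolic.*

**Compact limits.** The two limits in the Misner-type example of [BFS] are non-compact, and they become isometric if the anchors are forgotten. Example 4.7 gives a sequence of analytic Lorentzian tori with two smooth anchored limits which are compact and not even conformally equivalent.

### 1.2 Outline by sections

**§2, §3. Transition maps.** After the preliminaries, we study the maps that compare the two limits, as in [BFS, §5.3]. The main tool is Lemma 3.1, which controls an isometry on a cube of definite size from its differential at one point. Its proof combines Korn's inequality with mean oscillation estimates, in the tradition of John [Jo] and Spanne [Sp]. It yields a limit isometry between open subsets, and Theorem 1.2(i).

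**§4. Uniqueness of the limits.** Continuation along broken geodesics, used in [BFS], is combined here with a gluing argument. Constructing an extension by gluing and then checking the Hausdorff property goes back to Choquet-Bruhat and Geroch [CG]. The closest uses of that idea are those of Rácz [Rá] and Minguzzi [Mi]; see also Sbierski [Sb] on the uniqueness of extensions. Case (c) localizes the approximate stability argument of Zeghib [Ze], which Mounoud [Mo] applied to converging metrics on compact manifolds.

**Appendix A** contains the construction for Theorem 1.2(ii).

## 2 Preliminaries on convergence, extensions and causality

Manifolds are connected, Hausdorff, second countable and without boundary. They have a fixed dimension $n\ge2$, and metrics are at least continuous and have a fixed index $\nu$. An *anchor* at $p$ is a $\nu$-dimensional negative definite subspace $\mathcal B_p\subset T_pM$. The *causal types* are those among timelike, lightlike and spacelike that occur for nonzero vectors in the given signature. The vectors of any one type span the tangent space.

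A *modulus* is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ vanishing only at $0$. Thus $\omega(t)/t$ is nonincreasing. We write
$$[u]_\omega=\sup_{x\ne y}\frac{|u(x)-u(y)|}{\omega(|x-y|)},\qquad \omega^*(s)=\sum_{j\ge0}\omega(2^{-j}s).$$
The modulus is *Dini* if it satisfies (1.1). Equivalently, $\omega^*$ is finite, and then $\omega^*(s)\to0$ as $s\to0$.

**Definition 2.1.** The sequence $(M_i,g_i,\mathcal B_{p_i})$ *converges with modulus $\omega$* to $(M,g,\mathcal B_p)$ if there are open sets $U_i\subset M$, eventually containing each compact set, and $C^1$ open embeddings $\phi_i:U_i\to M_i$ with $p_i\in\phi_i(U_i)$, such that:

1. $\phi_i^{-1}(p_i)\to p$ and $d\phi_i^{-1}(\mathcal B_{p_i})\to\mathcal B_p$;
2. $\phi_i^*g_i\to g$ uniformly on compact sets;
3. $\limsup_i\,[\phi_i^*g_i]_\omega<\infty$ on each compact subset of each chart.

It *converges in $C^{0,\omega}$* if, in addition, $[\phi_i^*g_i-g]_\omega\to0$ on those subsets. It *Dini converges* if it converges with some Dini modulus.

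Conditions 1 and 2 are the anchored $C^0$ convergence of [BFS]. When two Dini limits are given, we add the moduli and use the same $\omega$ for both.

A manifold with a $C^r$ metric is *$C^r$-inextensible* if it is not isometric to a proper open subset of a manifold with a $C^r$ metric. Here charts and isometries are of class $C^{r+1}$, as in [BFS].

A time-oriented Lorentzian manifold is *globally hyperbolic* if its causal diamonds are compact and the causal curves in any given compact set have uniformly bounded length for an auxiliary Riemannian metric. This form of the definition applies to continuous metrics and agrees with the usual one for smooth metrics [Sä].

A submanifold $H$ is *coisotropic* if $TH^\perp\subset TH$, and *totally geodesic* if $\nabla_XY$ is tangent to $H$ whenever $X$ and $Y$ are.

**Definition 2.2.** An isometry $F$ from a nonempty open set $D\subset M$ onto an open subset of $\tilde M$ is *saturated* if $\{dF_x:x\in D\}$ is closed in the bundle $\operatorname{Hom}(TM,T\tilde M)\to M\times\tilde M$.

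Explicitly, if $x_k\in D$, $x_k\to x$, $F(x_k)$ converges in $\tilde M$ and $dF_{x_k}$ is bounded, then $x\in D$. The inverse of a linear isometry is its adjoint, so $F^{-1}$ is saturated too.

**Definition 2.3.** Let the metric be $C^2$, and let $\gamma_v$ be the geodesic with initial velocity $v$. Suppose that its maximal forward domain is $[0,b)$ with $b\le1$. We call $\gamma_v$ *bypassed* if:

1. the components of the curvature tensor in a parallel frame along $\gamma_v|_{[0,b)}$ are bounded;
2. there are vectors $v_k\to v$ in the tangent bundle, of the same causal type as $v$, such that $\exp(v_k)$ is defined and converges in the manifold.

Examples are a line aimed at a deleted point of Minkowski space, and the imprisoned incomplete geodesics of Misner space.

We use two classical results.

**Korn's inequality** [Ni, Co]. Let $\|u\|_Q$ be the root mean square of $|u|$ over a cube $Q$. There is $K=K(n)\ge1$ such that every $w\in C^1(Q,\mathbb R^n)$ with $\int_QDw=0$ satisfies
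$$\|Dw\|_Q\le K\,\|Dw+Dw^T\|_Q. \tag{2.1}$$

**Hartman's theorem** [Ha, Theorem II]. A $C^1$ isometry between $C^r$ metrics of any signature, $r\ge1$, is of class $C^{r+1}$. Consequently, in charts,
$$\partial_a\partial_bF^\mu=\Gamma^c_{ab}\,\partial_cF^\mu-(\tilde\Gamma^\mu_{\kappa\lambda}\circ F)\,\partial_aF^\kappa\,\partial_bF^\lambda. \tag{2.2}$$

## 3 Transition maps under Dini convergence

### 3.1 Discussion

Given two limits with embeddings $\phi_i$ and $\tilde\phi_i$, the *transition maps* are $\psi_i=\tilde\phi_i^{-1}\circ\phi_i$. The anchors bound $d\psi_i$ at one point. In [BFS] this bound is spread by parallel transport, which Dini convergence does not control.

We use instead that the linearized isometry equation is Korn's operator, whatever the signature. As long as $d\psi_i$ remains near its initial value, this bounds its oscillation at each scale $s$ by a multiple of $\omega(s)$. The Dini condition allows us to sum over scales.

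### 3.2 An estimate from a single point

Put $Q_t=(-t,t)^n$. All cubes have sides parallel to the axes, and matrices carry the Euclidean operator norm.

**Lemma 3.1.** *Given a Dini modulus $\omega$ and constants $\Lambda\ge1$, $\rho>0$, there are $\rho_0\in(0,\rho)$ and $C>0$ with the following property. Let $h,\tilde h$ be fields of symmetric invertible matrices on $Q_\rho$ such that*
$$|h|,\ |h^{-1}|,\ |\tilde h|,\ |\tilde h^{-1}|,\ [h]_\omega,\ [\tilde h]_\omega\le\Lambda.$$
*Let $\Omega\subset Q_\rho$ be an open neighborhood of $0$. Let $\psi:\Omega\to Q_\rho$ be a $C^1$ map whose graph is closed in $Q_\rho\times Q_\rho$, and assume*
$$D\psi^T(\tilde h\circ\psi)D\psi=h,\qquad\psi(0)=0,\qquad|D\psi(0)|\le\Lambda.$$
*Then $\overline Q_{\rho_0}\subset\Omega$ and, for $x,y\in\overline Q_{\rho_0}$,*
$$|D\psi(x)-D\psi(y)|\le C\,\omega^*(|x-y|). \tag{3.1}$$

*Proof.* Let $L=D\psi(0)$. Since $L^{-1}=h(0)^{-1}L^T\tilde h(0)$, we have $|L^{-1}|\le\Lambda^3$. Put $\delta=(16K\Lambda^5)^{-1}$. Call $t>0$ *good* if $\overline Q_t\subset\Omega$ and $|D\psi-L|\le\delta$ on $\overline Q_t$. In that case $\psi$ is $2\Lambda$-Lipschitz on $\overline Q_t$. The constants $C$ below depend only on $n$ and $\Lambda$.

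*Step 1: mean oscillation.* Let $t$ be good and let $Q\subset\overline Q_t$ be a closed cube of side $s$ and center $z$. Let $A=A_Q$ be the mean of $D\psi$ over $Q$, and set
$$E=D\psi-A,\qquad G=\tilde h(\psi(z)).$$
Then $|A-L|\le\delta$, so $|A^{-1}|\le2\Lambda^3$ and $|E|\le2\delta$ on $Q$.

The isometry equation and the concavity of $\omega$ give $D\psi^TG\,D\psi=h(z)+R$ on $Q$, with $|R|\le C\omega(s)$. Hence
$$A^TGE+E^TGA=\big(h(z)-A^TGA\big)+\big(R-E^TGE\big).$$
The left side has mean zero and the first bracket is constant. So the left side equals the second bracket minus its mean, and
$$\|A^TGE+E^TGA\|_Q\le C\omega(s)+4\delta\Lambda\|E\|_Q.$$
Apply (2.1) to $w(x)=A^TG(\psi(x)-Ax)$, for which $Dw=A^TGE$. We obtain
$$\|E\|_Q\le2\Lambda^4\|A^TGE\|_Q\le C\omega(s)+8K\Lambda^5\delta\,\|E\|_Q.$$
The last coefficient equals $1/2$. Therefore
$$\|D\psi-A_Q\|_Q\le C\omega(s). \tag{3.2}$$

*Step 2: summation over scales.* Given $x\in Q$, choose closed cubes $Q=Q^0\supset Q^1\supset\cdots$ containing $x$, where $Q^j$ has side $2^{-j}s$. By (3.2),
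$$|A_{Q^{j+1}}-A_{Q^j}|\le2^nC\omega(2^{-j}s).$$
Since $A_{Q^j}\to D\psi(x)$, we get $|D\psi(x)-A_Q|\le C\omega^*(s)$. Any two distinct points $x,y\in\overline Q_t$ lie in a cube $Q\subset\overline Q_t$ of side at most $|x-y|$. Thus (3.1) holds on $\overline Q_t$ for every good $t$.

*Step 3: a definite radius.* With $C$ as in (3.1), choose $\rho_0$ so that
$$C\omega^*(\sqrt n\,\rho_0)\le\delta/2,\qquad2\Lambda\sqrt n\,\rho_0<\rho.$$
Small values of $t$ are good. Let $t_*$ be the supremum of the good values in $(0,\rho_0]$.

The map $\psi$ is $2\Lambda$-Lipschitz on $Q_{t_*}$, so it extends continuously to $\overline Q_{t_*}$ with values in $Q_\rho$. As its graph is closed, $\overline Q_{t_*}\subset\Omega$. By continuity, $t_*$ is good. Step 2 now gives $|D\psi-L|\le\delta/2$ on $\overline Q_{t_*}$, so slightly larger values are good too. Hence $t_*=\rho_0$. ∎

For $\omega(t)=t^\alpha$, the lemma shows that $C^1$ isometries between $C^{0,\alpha}$ metrics of any signature are $C^{1,\alpha}$. Braun [Br] recently proved this in Lorentzian signature by means of $p$-harmonic coordinates; see his paper for the Riemannian history. What we need here is the uniformity of $\rho_0$ and $C$.

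### 3.3 The limit of the transition maps

**Proposition 3.2.** *Let a sequence Dini converge to $(M,g,\mathcal B_p)$ and $(\tilde M,\tilde g,\mathcal B_{\tilde p})$. Then a subsequence of the transition maps converges in $C^1_{\rm loc}$, on an open set $D\ni p$, to a saturated isometry $F$ with $F(p)=\tilde p$ and $F_*\mathcal B_p=\mathcal B_{\tilde p}$.*

*Proof.* The map $\psi_i$ is defined on the open set $D_i=\phi_i^{-1}(\tilde\phi_i(\tilde U_i))$, and it is an isometry from $\phi_i^*g_i$ to $\tilde\phi_i^*g_i$. Its graph is
$$\{(x,\tilde x):\phi_i(x)=\tilde\phi_i(\tilde x)\},$$
which is closed in $U_i\times\tilde U_i$ because $M_i$ is Hausdorff.

*Step 1: the anchors.* Changing the sign of a scalar product on an anchor gives a Euclidean product, which depends continuously on both data. At $\phi_i^{-1}(p_i)$, the differential $d\psi_i$ preserves the Euclidean products defined by the pulled-back metrics and anchors. These products converge. After passing to a subsequence, the differentials therefore converge to a linear isometry $L_0:T_pM\to T_{\tilde p}\tilde M$ with $L_0\mathcal B_p=\mathcal B_{\tilde p}$.

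*Step 2: choice of the subsequence.* Let $\mathcal G_i=\{(d\psi_i)_x:x\in D_i\}\subset\operatorname{Hom}(TM,T\tilde M)$, and fix a countable base of this space. By a diagonal argument, we may assume that each basic open set either meets all but finitely many $\mathcal G_i$ or meets only finitely many.

Let $\mathcal G$ be the set of points all of whose neighborhoods meet infinitely many $\mathcal G_i$. It is closed and contains $L_0$. Each of its elements is a limit of elements $L_i\in\mathcal G_i$ along the *whole* sequence.

*Step 3: $\mathcal G$ is the differential of a map.* Let $L\in\mathcal G$ lie over $(x,\tilde x)$, and write $L=\lim(d\psi_i)_{x_i}$. Take charts around $x$ and $\tilde x$, and translate them so that $x_i$ and $\psi_i(x_i)$ become the origins. For a fixed small $\rho$ and all large $i$, Lemma 3.1 applies to the restriction of $\psi_i$ to $Q_\rho\cap\psi_i^{-1}(Q_\rho)$, with a common $\Lambda$. Hence $x$ has a neighborhood $N$ on which the $\psi_i$ are eventually defined and form a precompact family in $C^1$.

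Let $f$ be any subsequential limit on $N$. Then $df_y\in\mathcal G$ for each $y\in N$. Conversely, an element of $\mathcal G$ with source point $y\in N$ equals $\lim(d\psi_i)_{y_i}$ for some $y_i\to y$, so it is $df_y$. Thus $\mathcal G$ determines $f$, and the whole sequence converges on $N$.

It follows that $\mathcal G=\{dF_x:x\in D\}$ for a $C^1$ map $F$ on an open set $D\ni p$. Moreover, $\psi_i\to F$ in $C^1_{\rm loc}(D)$, $F^*\tilde g=g$ and $dF_p=L_0$.

*Step 4: injectivity.* Suppose $F(x)=F(x')=\tilde x$. The differentials of $\psi_i^{-1}$ at $\psi_i(x)$ converge to $(dF_x)^{-1}$. By Lemma 3.1, the maps $\psi_i^{-1}$ are uniformly Lipschitz on a fixed neighborhood of $\tilde x$. Both $\psi_i(x)$ and $\psi_i(x')$ tend to $\tilde x$, so $x=x'$.

Finally, $F$ is saturated because $\mathcal G$ is closed. ∎

In particular, Theorem 1.2(i) is proved.

## 4 Uniqueness of the limits

In §§4.1–4.3, the metrics $g,\tilde g$ are $C^r$ with $r\ge1$, and $F:D\to\tilde M$ is a saturated isometry. By Hartman's theorem, $F$ is $C^{r+1}$.

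### 4.1 Continuation and gluing

**Lemma 4.1.** *Let $c:[0,b]\to M$ be a $C^1$ curve with $c([0,b))\subset D$. If $F\circ c|_{[0,b)}$ lies in a compact set and has finite length for an auxiliary Riemannian metric, then $c(b)\in D$.*

*In particular, let $r\ge2$, $x\in D$ and $w\in T_xM$. If $\gamma_w$ and $\gamma_{dF(w)}$ are both defined on $[0,1]$, then $\gamma_w([0,1])\subset D$ and $F\circ\gamma_w=\gamma_{dF(w)}$ on $[0,1]$.*

*Proof.* The curve $F\circ c$ has a limit at $b$. In charts around this limit and around $c(b)$, equation (2.2) gives
$$\Big|\frac{d}{ds}DF(c(s))\Big|\le C\big(|c'(s)|+|(F\circ c)'(s)|\big)\,|DF(c(s))|.$$
By Gronwall's inequality, $DF(c(s))$ is bounded as $s\to b$. Saturation gives $c(b)\in D$.

For the second assertion, $F\circ\gamma_w=\gamma_{dF(w)}$ as long as $\gamma_w$ has not left $D$. By the first assertion, there can be no first exit parameter. ∎

**Lemma 4.2.** *Assume that $\tilde M$ is $C^r$-inextensible. Let $N\subset M$ be open and connected, and let $W\subset N\cap D$ be open and nonempty. If the graph of $F|_W$ is closed in $N\times\tilde M$, then $W=N$.*

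*Proof.* Form the quotient $M'$ of $N\sqcup\tilde M$ by identifying each $x\in W$ with $F(x)$. The quotient map is open and is injective on each piece. The equivalence relation is closed by hypothesis, so $M'$ is Hausdorff. Thus $M'$ is a connected manifold with a $C^r$ metric, containing $\tilde M$ as an open subset. Inextensibility gives $M'=\tilde M$, that is, $W=N$. ∎

### 4.2 Admissible vector fields

Let $Y$ be a nowhere vanishing $C^1$ vector field on an open subset of $M$. Consider integral curves $c_k$ of $t_kY$ and $c$ of $tY$, all defined on $[0,1]$, such that
$$t_k\to t\ne0,\quad c_k(0)\to c(0)\in D,\quad c_k([0,1])\subset D,\quad F(c_k(1))\text{ converges in }\tilde M. \tag{4.1}$$
Note that $c_k\to c$ in $C^1$. We call $Y$ *admissible* if (4.1) always implies $c([0,1])\subset D$.

**Lemma 4.3.** *If $\tilde M$ is $C^r$-inextensible and every point of $M$ has a neighborhood with a frame of admissible fields, then $D=M$.*

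*Proof. Step 1: an integral curve of an admissible field $Y$ that meets $D$ lies in $D$.* Suppose not, and let $\Phi_s$ be the flow of $Y$. Replacing $Y$ by $-Y$ if necessary, we find $z\notin D$ with $\Phi_{-s}(z)\in D$ for all small $s>0$.

Choose an open disc $S$ through $z$, transverse to $Y$, and $\varepsilon>0$, so that $(y,s)\mapsto\Phi_s(y)$ is a flow box on $S\times(-2\varepsilon,2\varepsilon)$ and $\Phi_{-\varepsilon}(z)\in D$. Shrink $S$ until $\Phi_{-\varepsilon}(S)\subset D$. Define
$$N=\{\Phi_s(y):y\in S,\ |s|<\varepsilon\},$$
$$W=\{\Phi_s(y)\in N:\ \Phi_{s'}(y)\in D\text{ for all }s'\in[-\varepsilon,s]\}.$$
The set $W$ is open and nonempty, and $z\in N\setminus W$.

Suppose that points $\Phi_{s_k}(y_k)\in W$ converge to $\Phi_s(y)\in N$, and that their images under $F$ converge. The flow segments from $\Phi_{-\varepsilon}(y_k)$ to $\Phi_{s_k}(y_k)$ satisfy (4.1), with $t_k=s_k+\varepsilon$. Admissibility gives $\Phi_s(y)\in W$. Hence the graph of $F|_W$ is closed in $N\times\tilde M$, and Lemma 4.2 gives $W=N$. This is a contradiction.

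*Step 2: $D$ is closed.* Let $z\in\overline D$, and let $\Phi^1,\dots,\Phi^n$ be the flows of an admissible frame near $z$. By the inverse function theorem, the points
$$\Phi^n_{s_n}\circ\dots\circ\Phi^1_{s_1}(z),\qquad s_1,\dots,s_n\text{ small}, \tag{4.2}$$
fill a neighborhood of $z$. One of them lies in $D$. Applying Step 1 to each segment in reverse order gives $z\in D$. Since $M$ is connected, $D=M$. ∎

### 4.3 Divergent differentials

The following lemma adapts the argument of [Ze] to isometries that are only partially defined.

**Lemma 4.4.** *Let $r\ge3$. Suppose that $x_k\in D$, $x_k\to x$, $F(x_k)\to\tilde x$ and $|dF_{x_k}|\to\infty$. Then each of $x$ and $\tilde x$ lies on a totally geodesic coisotropic submanifold of positive codimension.*

*Proof.* The hypotheses also hold for $F^{-1}$, so it suffices to treat $x$.

In orthonormal frames near $x$ and $\tilde x$, the differential $dF_{x_k}$ is a matrix $L_k$ with $L_k^T\eta L_k=\eta$, where $\eta$ is diagonal with entries $\pm1$. Since $L_k^{-1}=\eta L_k^T\eta$, its singular values $\mu^k_1\le\dots\le\mu^k_n$ satisfy $\mu^k_a\mu^k_{n+1-a}=1$. Choose a Euclidean orthonormal basis $e^k_a$ such that the vectors $L_ke^k_a$ are Euclidean orthogonal, with lengths $\mu_a^k$.

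After passing to a subsequence, $e^k_a\to e_a$, and there is $m$ with $1\le m\le n/2$ such that:

* $\mu_a^k\to\infty$ for $a>n-m$;
* $L_ke^k_a$ converges for $a\le n-m$, and its limit is zero for $a\le m$.

Let $P=\operatorname{span}(e_1,\dots,e_{n-m})\subset T_xM$. For $a\le m$ and $b\le n-m$,
$$g(e_a,e_b)=\lim\tilde g(L_ke^k_a,L_ke^k_b)=0.$$
Counting dimensions, $P^\perp=\operatorname{span}(e_1,\dots,e_m)\subset P$. Moreover,
$$w_k\to w\text{ and }L_kw_k\text{ bounded}\quad\Longrightarrow\quad w\in P. \tag{4.3}$$

For $t$ in a fixed small ball of $\mathbb R^{n-m}$, define
$$f_k(t)=\exp_{x_k}\Big(\sum_at^ae^k_a\Big),\qquad\tilde f_k(t)=\exp_{F(x_k)}\Big(\sum_at^aL_ke^k_a\Big).$$
The exponential maps are $C^2$, so these maps converge in $C^2$ to maps $f$ and $\tilde f$. If the ball is small enough, $f$ is an embedding; let $H$ be its image. Lemma 4.1 shows that $f_k$ takes values in $D$ and that $F\circ f_k=\tilde f_k$.

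Fix $t$. Let $\Pi_k$ and $\tilde\Pi_k$ be the parallel transports along $s\mapsto f_k(st)$ and $s\mapsto\tilde f_k(st)$, $0\le s\le1$. They converge to linear isometries $\Pi$ and $\tilde\Pi$, and
$$dF_{f_k(t)}\circ\Pi_k=\tilde\Pi_k\circ L_k.$$
By (4.3), if vectors $w_k$ at $f_k(t)$ converge and $dF(w_k)$ is bounded, their limit lies in $\Pi(P)$.

This applies to $\partial_af_k$ and to $\nabla_{\partial_a}\partial_bf_k$, because their images $\partial_a\tilde f_k$ and $\tilde\nabla_{\partial_a}\partial_b\tilde f_k$ converge. The first family shows that $T_{f(t)}H=\Pi(P)$, so $H$ is coisotropic. The second shows that $\nabla_{\partial_a}\partial_bf$ is tangent to $H$, so $H$ is totally geodesic. ∎

### 4.4 Proof of the main theorem and consequences

*Proof of Theorem 1.1.* Let $F:D\to\tilde M$ be given by Proposition 3.2. It suffices to prove $D=M$; the last assertion then follows from the definition of inextensibility.

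*Case (a).* Timelike frames exist locally, so by Lemma 4.3 it is enough to show that timelike fields are admissible. Assume (4.1), and suppose that $c$ first leaves $D$ at $b\in(0,1]$.

The curves $F\circ c_k$ are timelike and their endpoints converge. Passing to a subsequence and reversing the time orientation if necessary, we may assume that they are future-directed. Choose a point in the chronological past of $\lim F(c_k(0))$ and a point in the chronological future of $\lim F(c_k(1))$. For large $k$, the curves lie in the compact causal diamond $J$ of these two points. Their Riemannian lengths are therefore bounded by some $\ell$.

For each $b'<b$ we have $F\circ c_k\to F\circ c$ in $C^1([0,b'])$. So $F\circ c|_{[0,b)}$ lies in $J$ and has length at most $\ell$. Lemma 4.1 gives $c(b)\in D$, a contradiction.

*Case (b).* Fix the causal type in the hypothesis. Any vector $w\in T_zM$ of this type extends locally to a $C^1$ geodesic vector field of the same type. Indeed, extend $w$ along a transverse hypersurface with constant components in an orthonormal frame, and then apply the geodesic flow, which is $C^1$. Thus there are local frames of such fields, and it remains to show that they are admissible.

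Assume (4.1), and put $v_k=dF(c_k'(0))$ and $v=dF(c'(0))$. These vectors have the given type, $v_k\to v$, and $\exp(v_k)=F(c_k(1))$ converges. Suppose that $c$ first leaves $D$ at $b\in(0,1]$. Then $\gamma_v=F\circ c$ on $[0,b)$, and by Lemma 4.1 the geodesic $\gamma_v$ is not defined at $b$.

The curvature of $g$ is bounded in a parallel frame along the compact segment $c([0,b])$. Since $F$ is an isometry, the same holds for the curvature of $\tilde g$ along $\gamma_v$. Hence $\gamma_v$ is bypassed, a contradiction. Lemma 4.3 now gives $D=M$.

*Case (c).* Suppose $D\ne M$. By Lemma 4.2 with $N=M$ and $W=D$, the graph of $F$ is not closed. So there are $x_k\in D$ with $x_k\to x\notin D$ and $F(x_k)$ convergent. Saturation forces $|dF_{x_k}|\to\infty$. By Lemma 4.4, both limits contain a submanifold of the excluded kind. ∎

**Corollary 4.5.** *Let $M$ and $\tilde M$ be anchored Dini limits of the same sequence, with $C^2$ metrics. Suppose that, for some causal type, the curvature is unbounded in a parallel frame along each incomplete geodesic ray of $\tilde M$ of that type. This holds, in particular, if there is no such ray. Then $M$ embeds isometrically in $\tilde M$, preserving basepoints and anchors.*

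*Proof.* Condition (b) is immediate. Suppose that $\tilde M$ had a proper $C^2$ extension, and let $z$ be a boundary point of $\tilde M$ in it. Applying (4.2) to a frame of geodesic fields of the given type, we obtain a broken geodesic of that type from a point of $\tilde M$ to $z$. Its first segment to leave $\tilde M$ gives an incomplete ray with bounded curvature, a contradiction. So $\tilde M$ is $C^2$-inextensible and Theorem 1.1 applies. ∎

**Remark 4.6.**

1. The corollary applies to the Kruskal spacetime and to the flat dust Friedmann model. In both, a curvature scalar diverges along every incomplete timelike geodesic.
2. Condition (b) also holds if the geodesics of one type are pseudoconvex and disprisoning in the sense of [BEE]. Pseudoconvexity confines the segments $\gamma_{v_k}([0,1])$ of Definition 2.3 to one compact set, which would then imprison $\gamma_v$.
3. A smooth Lorentzian manifold with $\operatorname{Ric}(k,k)\ne0$ for all lightlike $k$ satisfies (c). Indeed, by the Raychaudhuri equation, $\operatorname{Ric}(k,k)$ vanishes on the generators of a totally geodesic lightlike hypersurface.
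4. Every connected open neighborhood of the basepoint in a limit is again a limit. So, without a hypothesis on $M$, an embedding is the best possible conclusion.

Conditions (a)–(c) are sufficient, and we do not claim that they are necessary. The following example shows that they cannot be dropped even for compact surfaces. It uses the reflections of Lorentzian surfaces with a Killing field studied by Bavard and Mounoud [BM].

**Example 4.7 (two non-isometric compact limits).** On $\mathbb R^2$, with coordinates $(\theta,w)$, consider the Lorentzian metrics
$$g_\varepsilon=2\,d\theta\,dw+f_\varepsilon(w)\,d\theta^2,\qquad f_\varepsilon(w)=\varepsilon+\sin^2(\pi w),\qquad\varepsilon\ge0.$$
They descend to the torus $T_\tau$ defined by the lattice generated by $(1,0)$ and $(\tau,1)$. Take the basepoint $(0,\tfrac12)$, and as anchor the $g_\varepsilon$-orthogonal complement of the spacelike vector $\partial_\theta$.

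*The sequence.* Fix an irrational $\tau$. The function $I(\varepsilon)=2\int_0^1dw/f_\varepsilon$ is continuous for $\varepsilon>0$ and diverges as $\varepsilon\to0$. Choose $\varepsilon_i\to0$ with $\tau+I(\varepsilon_i)\in\mathbb Z$. Through the identity maps, the anchored sequence $(T_0,g_{\varepsilon_i})$ converges smoothly to $(T_0,g_0)$.

*The second limit.* Define
$$R_i(\theta,w)=\Big(-\theta-2\int_{1/2}^w\frac{ds}{f_{\varepsilon_i}(s)},\ w\Big).$$
Direct substitution gives $R_i^*g_{\varepsilon_i}=g_{\varepsilon_i}$. The map $R_i$ fixes the basepoint and reverses $\partial_\theta$, so it preserves the anchor. It conjugates the translations by $(1,0)$ and $(\tau,1)$ to those by $(-1,0)$ and $(-\tau-I(\varepsilon_i),1)$, which generate $\mathbb Z^2$. Hence it induces a diffeomorphism $T_\tau\to T_0$. Through these diffeomorphisms, the same anchored sequence converges smoothly to $(T_\tau,g_0)$.

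*The limits differ.* The two lightlike foliations of $g_0$ are given by $d\theta=0$ and by $2\,dw+\sin^2(\pi w)\,d\theta=0$. On $T_0$, all leaves of the first are closed. On $T_\tau$, none of them is. The only closed leaf of the second is $\{w=0\}$, since along any other leaf $w$ is strictly monotone and stays between two consecutive integers. Thus the two limits are not conformally equivalent. Both are analytic and, being compact, inextensible.

## Appendix A. Optimality of the Dini condition (Theorem 1.2(ii))

The construction is a hyperbolic version of the slowly rotating spiral maps of [Jo] and [CH, §6]. It applies a large boost outside a tiny ball while leaving the anchor fixed.

Assume that (1.1) fails, so that $\sum_j\omega(2^{-j})=\infty$. Write $x=(u,v,y)\in\mathbb R^n$ and $\eta=-2\,du\,dv+\eta'$, where $\eta'$ is a constant metric of index $\nu-1$ in the variables $y\in\mathbb R^{n-2}$. Let $X(u,v,y)=(-u,v,0)$. The boosts $e^{\beta X}$ preserve $\eta$.

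*The embeddings.* Fix a nonzero smooth function $\chi$ with $0\le\chi\le1$, supported in $(1,2)$. Put
$$\sigma_i(t)=\frac1i\sum_{j=i}^{J_i}\omega(2^{-j})\,\chi(2^jt),\qquad\beta_i(t)=\int_0^t\frac{\sigma_i(s)}s\,ds.$$
The function $\beta_i$ is nonnegative, vanishes near $0$ and is constant for $t\ge2^{1-i}$. Since the series diverges, we can choose $J_i$ so that this constant is at least $i$. Define
$$\tilde\phi_i(x)=e^{\beta_i(|x|)X}x.$$
Its differential is
$$D\tilde\phi_i=e^{\beta_i(|x|)X}(I+E_i),\qquad E_i(x)=\sigma_i(|x|)\,\frac{Xx\,x^T}{|x|^2}.$$
The field $E_i$ is supported in the unit ball. The summands of $\sigma_i$ have disjoint supports, so
$$|E_i(x)|\le\frac{\omega(|x|)}i,\qquad|DE_i(x)|\le\frac{C\,\omega(|x|)}{i\,|x|}. \tag{A.1}$$
For large $i$, the map $\tilde\phi_i$ is therefore a local diffeomorphism. It is linear outside a compact set, hence proper, and so it is a diffeomorphism of $\mathbb R^n$. It equals the identity near $0$.

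We claim that $[E_i]_\omega\le C/i$. Let $|x'|\le|x|$ and $d=|x-x'|$.

* If $d\ge|x|/2$, the first bound in (A.1) gives $|E_i(x)-E_i(x')|\le4\omega(d)/i$.
* If $d<|x|/2$, every point $z$ of the segment from $x$ to $x'$ has $|z|\ge d$, so $\omega(|z|)/|z|\le\omega(d)/d$. The second bound gives $|E_i(x)-E_i(x')|\le C\omega(d)/i$.

This proves the claim. Consequently,
$$\tilde\phi_i^*\eta=(I+E_i)^T\eta\,(I+E_i)\longrightarrow\eta\quad\text{in }C^{0,\omega}. \tag{A.2}$$

*The metric.* Let $\zeta$ be a smooth cutoff supported in the unit ball and equal to $1$ near $0$. For a small constant $\kappa>0$, set
$$g=e^{2f}\eta,\qquad f=\begin{cases}\kappa\,\zeta\,v\,e^{-1/u},&u>0,\\0,&u\le0.\end{cases}$$
At the points $(u,0,0)$ with $u>0$ small, $df$ is lightlike and $\Box_\eta f\ne0$. The scalar curvature of $g$ there is $-2(n-1)e^{-2f}\Box_\eta f\ne0$. So no neighborhood of $0$ is flat.

The Christoffel symbols of $g$ are $O(\kappa)$ and are supported in the unit ball. For small $\kappa$, a geodesic parametrized by Euclidean arclength thus satisfies $(|x|^2)''\ge1$, and its Euclidean length inside the ball is bounded. In an affine parametrization, its Euclidean speed changes by a bounded factor inside the ball and is constant outside. Hence $g$ is geodesically complete. For $\nu=1$ it is globally hyperbolic, being conformal to the Minkowski metric.

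*The two limits.* Consider the constant sequence $(\mathbb R^n,g,\mathcal B_0)$, with any anchor at $0$. It converges to itself through the identity maps.

On the other hand, $|f|+|df|\le Cu^2$, while $u\circ\tilde\phi_i=e^{-\beta_i}u$ and $|D\tilde\phi_i|\le2e^{\beta_i}$ for large $i$. Therefore
$$|f\circ\tilde\phi_i|+|d(f\circ\tilde\phi_i)|\le C\,e^{-\beta_i(|x|)}u^2\le C\max\{4^{1-i},\,e^{-i}|x|^2\}.$$
So $f\circ\tilde\phi_i\to0$ in $C^1$ on compact sets, and hence in $C^{0,\omega}$. Together with (A.2), this gives $\tilde\phi_i^*g\to\eta$ in $C^{0,\omega}$ on compact sets. Since $\tilde\phi_i$ is the identity near $0$, the same anchored sequence converges to the flat space $(\mathbb R^n,\eta,\mathcal B_0)$. This proves Theorem 1.2(ii). ∎

**Remark A.1.** Take $\omega(t)=1/(2-\log t)$ for $0<t\le1$, extended as a constant for $t\ge1$. Then (A.1) gives
$$\int|DE_i|^n\le Ci^{-n}\int_0^1\frac{\omega(t)^n}{t}\,dt\longrightarrow0.$$
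Thus convergence in $C^0\cap W^{1,n}_{\rm loc}$ does not ensure uniqueness, whereas convergence in $W^{1,q}_{\rm loc}$ with $q>n$ is covered by Theorem 1.1 through Morrey's inequality.
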